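# Rotating space-times beyond the decoupling limit in Metric-Affine Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rotating vacuum solutions of the Weyl-Cartan model of Bahamonde and Gigante Valcarcel without the restriction $|a\kappa_s|\ll1$ on the rotation and the spin charge. We first obtain two exact Kerr-Newman families with dynamical torsion and nonmetricity. They hold for any rotation and torsion amplitude, and their torsion has vanishing energy-momentum. We then consider the gravitating spin charge and solve all the field equations outside the horizon, to first order in $a$ and exactly in $\kappa_s\neq0$. The resulting metric contains a spin-orbit term and is not of Kerr-Newman form. Finally, we prove that no stationary decaying correction of the torsion completes the known approximate Kerr-Newman configuration to a solution at this order.

## I. Introduction

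Observations of compact objects probe rotating geometries, so a theory of gravity can only be compared with them once its rotating solutions are known. In General Relativity (GR) the reference case is the Kerr-Newman (KN) family. In Metric-Affine Gravity (MAG), torsion and nonmetricity can carry further charges [1], and one would like to know how these interact with rotation.

Exact rotating solutions have been found for other Lagrangians through the double duality and triplet ansätze [2–4]. The model considered here has a Reissner-Nordström solution with independent spin and dilation charges [5–7]. Bahamonde and Gigante Valcarcel extended it to a KN configuration by discarding terms of order $a\kappa_s$ in the field equations [8]. The same limit underlies its Plebański-Demiański extension [9]. More recently, they retained these terms at first order in $a$ in a degenerate cubic model [10, 11]. There the spin charge does not gravitate and the metric is that of slowly rotating Kerr, and they left open the case in which the spin-orbit interaction changes the geometry.

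In this work we go beyond these results within the original quadratic model. In Sec. II we put its field equations in a compact form. In Sec. III A we construct solutions with dynamical torsion which are exact in $a$. In Secs. III B and III C we obtain a slowly rotating solution with an arbitrary gravitating spin charge, and in Sec. III D we show that the configuration of [8] cannot be completed. Sec. IV summarises the results and their limitations.

We use $c=G=1$ and signature $(+,-,-,-)$. A tilde refers to the general affine connection, and a bar denotes complex conjugation. Wedge products are implicit, except in line elements.

## II. Field equations with dynamical torsion and nonmetricity

Let $W$ be the Weyl vector and $\Omega_{\mu\nu}=\tilde R^\lambda{}_{\lambda\mu\nu}=4\nabla_{[\nu}W_{\mu]}$. The action of [8], for which we assume $d_1\neq0$, is

$$
\begin{aligned}
S=\frac1{64\pi}\int d^4x\sqrt{-g}\Big[&-4R-6d_1\tilde R_{\lambda[\rho\mu\nu]}\tilde R^{\lambda[\rho\mu\nu]}-9d_1\tilde R_{\lambda[\rho\mu\nu]}\tilde R^{\mu[\lambda\nu\rho]}+8d_1\tilde R_{[\mu\nu]}\tilde R^{[\mu\nu]}\\
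&+\tfrac18(32e_1+13d_1)\Omega_{\mu\nu}\Omega^{\mu\nu}-7d_1\tilde R_{[\mu\nu]}\Omega^{\mu\nu}\Big].
\end{aligned}\tag{1}
$$

In an orthonormal coframe $e^a$, the connection is $\omega^a{}_b-\frac12W\delta^a_b$. Here $\omega$ is a Lorentz connection, with covariant exterior derivative $D$ and curvature $\mathcal R^a{}_b$. The field strength of torsion is encoded in the matrix $X$ defined by

$$
\mathcal R^a{}_b\,e^b=X^a{}_b*e^b .\tag{2}
$$

Following [8], we call the torsion dynamical when this field strength is nonzero.

For $\Omega=0$, the first two quadratic terms of (1) add up to $6d_1[X_{ab}X^{ab}-\frac13(\operatorname{tr}X)^2]$, and $X_{[ab]}X^{[ab]}=-\mathcal R_{[\mu\nu]}\mathcal R^{[\mu\nu]}$. A nonzero $\Omega$ shifts $\mathcal R_{[\mu\nu]}$ by $-\frac14\Omega_{\mu\nu}$ in those two terms and by $+\frac14\Omega_{\mu\nu}$ in $\tilde R_{[\mu\nu]}$. The mixing cancels, since

$$
-6(\mathcal R-\tfrac14\Omega)^2+8(\mathcal R+\tfrac14\Omega)^2+\tfrac{13}8\Omega^2-7(\mathcal R+\tfrac14\Omega)\cdot\Omega=2\mathcal R^2 ,\tag{3}
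$$

where $\mathcal R$ stands for $\mathcal R_{[\mu\nu]}$. Hence

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[-R+\tfrac32d_1f_{ab}X^{ab}+e_1\Omega_{\mu\nu}\Omega^{\mu\nu}\Big],\tag{4}
$$

with $f=\frac13(X+2X^T-\operatorname{tr}X)$, or equivalently

$$
X=2f^T-f-\operatorname{tr}f .\tag{5}
$$

Thus $\Omega$ obeys Maxwell's equations.

Introduce the one-forms $f^a=f^a{}_be^b$. The form $\frac12f_{ab}X^{ab}*1$ is the stationary value, with respect to $f^a$, of $f_a\mathcal R^a{}_be^b-\frac12f_{ab}(2f^T-f-\operatorname{tr}f)^{ab}*1$. Varying $\omega$ and $e^a$ in this first-order action gives

$$
DH^{ab}=0,\qquad H^{ab}=e^af^b-e^bf^a,\tag{6}
$$

$$
G_{ab}+\tfrac32d_1\tau_{ab}=2e_1\big(\Omega_{ac}\Omega_b{}^c-\tfrac14\eta_{ab}\Omega_{cd}\Omega^{cd}\big),\tag{7}
$$

where

$$
\tau=Z+f^TX-\tfrac12\operatorname{tr}(f^TX),\qquad \mathcal R^a{}_bf^b=Z^a{}_b*e^b .\tag{8}
$$

By the Noether identities, $\tau$ is symmetric and conserved whenever (5) and (6) hold. These two equations are also invariant under local rescalings of $e^a$ at fixed $\omega$ and $H^{ab}$, under which $\tau^a{}_b$ has weight $-4$.

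We shall use null coframes, $ds^2=2e^+e^--2e^ze^{\bar z}$, with $*e^\pm=\mp ie^\pm e^ze^{\bar z}$ and $*e^z=ie^+e^-e^z$. As in the usual self-dual formalism [12], $\omega$ is described by three complex one-forms:

$$
\omega^-{}_-=-\omega^+{}_+=\operatorname{Re}A,\quad \omega^z{}_z=i\operatorname{Im}A,\quad \omega^z{}_+=\omega^-{}_{\bar z}=B,\quad \omega^+{}_z=\omega^{\bar z}{}_-=E .\tag{9}
$$

The curvature has the same structure, with $(A,B,E)$ replaced by

$$
\mathcal F=dA+2BE,\qquad \mathcal B=dB+AB,\qquad \mathcal E=dE-AE .\tag{10}
$$

For $H^+=H^{+\bar z}$, $H^0=H^{+-}+H^{z\bar z}$ and $H^-=H^{-z}$, Eq. (6) reads

$$
dH^+-AH^++EH^0=0,\quad dH^0+2BH^+-2EH^-=0,\quad dH^-+AH^--BH^0=0 .\tag{11}
$$

## III. Rotating space-times beyond the decoupling limit

### A. Exact Kerr-Newman solutions

If $\tau=0$, the metric and the Weyl vector satisfy the Einstein-Maxwell equations. These admit the KN metric with

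$$
\Psi=1-\frac{2mr-k_d}{\Sigma},\qquad \Sigma=r^2+a^2\cos^2\vartheta,\qquad k_d=-4e_1(\kappa_{d,e}^2+\kappa_{d,m}^2),\tag{12}
$$

and, up to a gauge transformation, the Weyl vector of [8]:

$$
W=\frac{\kappa_{d,e}r}{\Sigma}(dt-a\sin^2\vartheta\,d\varphi)-\frac{\kappa_{d,m}\cos\vartheta}{\Sigma}\big(a\,dt-(r^2+a^2)d\varphi\big).\tag{13}
$$

We now give two connections on this metric that solve (6) with $\tau=0$ and $X\neq0$. Their amplitude $\kappa$ is an arbitrary constant.

**Coulomb-like torsion.** Where $\Psi>0$, set $\Delta_r=\Sigma\Psi+a^2\sin^2\vartheta$ and

$$
e^0=\sqrt\Psi\Big(dt+\frac{a(1-\Psi)}{\Psi}\sin^2\vartheta\,d\varphi\Big),\quad e^1=\sqrt{\frac{\Sigma}{\Delta_r}}\,dr,\quad e^2=\sqrt\Sigma\,d\vartheta,\quad e^3=\sqrt{\frac{\Delta_r}{\Psi}}\sin\vartheta\,d\varphi .\tag{14}
$$

For any positive time-independent function $\lambda$, the forms $\hat e^i=\lambda e^i$ are a coframe on the three-dimensional space of orbits of $\partial_t$. Let $\hat\Gamma^i{}_j$ be its Levi-Civita connection and $\hat R^i{}_j$ its curvature. We take

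$$
\omega^i{}_j=\hat\Gamma^i{}_j+\kappa\,\epsilon_{ijk}\hat e^k,\qquad \omega^0{}_i=\omega^i{}_0=\hat e^i .\tag{15}
$$

The term in $\kappa$ is Cartan's spiral staircase [13], placed on the orbit space. Since $D\hat e^i=-\kappa\epsilon_{ijk}\hat e^j\hat e^k$ for the spatial connection,

$$
\mathcal R^i{}_j=\hat R^i{}_j+(1-\kappa^2)\hat e^i\hat e^j,\qquad \mathcal R^0{}_i=\mathcal R^i{}_0=-\kappa\,\epsilon_{ijk}\hat e^j\hat e^k .\tag{16}
$$

The Bianchi identity $\hat R^i{}_j\hat e^j=0$ removes $\mathcal R^i{}_j$ from (2). With $*1=e^0e^1e^2e^3$ we get

$$
X^a{}_b=-2\kappa\lambda^2\operatorname{diag}(3,1,1,1),\qquad f^a{}_b=-2\kappa\lambda^2\operatorname{diag}(1,-1,-1,-1).\tag{17}
$$

Therefore $H^{0i}=0$ and $H^{ij}=4\kappa\hat e^i\hat e^j$. The equation $DH^{ij}=0$ holds because $(D\hat e^i)\hat e^j\propto\delta^{ij}$, and $DH^{0i}=\sum_j\hat e^jH^{ji}$ vanishes identically. Moreover,

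$$
Z=-f^TX=4\kappa^2\lambda^4\operatorname{diag}(-3,1,1,1)
$$

is traceless, so $\tau=0$. All the field equations are thus satisfied for every $a$ and $\kappa$.

The torsion two-forms of $\omega$ are

$$
De^0=de^0,\qquad De^i=-d\ln\lambda\;e^i+\lambda\,e^ie^0-\kappa\lambda\,\epsilon_{ijk}e^je^k .\tag{18}
$$

For $\lambda=\Sigma^{-1/2}$, the axial torsion falls off as $\kappa/r$ and the field strength is proportional to $\kappa/\Sigma$. Like the frame used in [8], this solution is defined outside the ergosurface. The argument used only stationarity, so it applies to every stationary Einstein-Maxwell solution, with or without a cosmological constant.

**Torsion regular on the horizon.** Let $\mu=(d\vartheta+i\sin\vartheta\,d\varphi)/\sqrt2$ and $A_0=i\cos\vartheta\,d\varphi$, so that $d\mu+A_0\mu=0$ and $dA_0=\mu\bar\mu$. In ingoing Kerr coordinates the KN metric has the coframe

$$
e^+=dv-a\sin^2\vartheta\,d\varphi,\qquad e^-=\tfrac12\Psi e^+-dr+a\sin^2\vartheta\,d\varphi,\qquad e^z=\sqrt\Sigma\,\mu .\tag{19}
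$$

We take

$$
A=A_0+i\kappa e^+,\qquad B=\tfrac12\mu,\qquad E=0 .\tag{20}
$$

Then $\mathcal F=(1+2a\kappa\cos\vartheta)\mu\bar\mu$, $\mathcal B=\frac i2\kappa e^+\mu$ and $\mathcal E=0$. The only nonzero components of $X$, $f$ and $H$ are

$$
X^-{}_+=f^-{}_+=-\kappa/\sqrt\Sigma,\qquad H^-=-\kappa\,e^+\mu .\tag{21}
$$

Eqs. (11) hold because $(de^+)\mu=0$. Furthermore, $\mathcal R^a{}_-=0$ gives $Z=0$, and $f^TX=0$, so again $\tau=0$.

This second exact solution is analytic across the ergosurface and the future horizon. Its torsion is bounded at infinity but does not decay there.

### B. Slow rotation with a gravitating spin charge

We now turn to the spin charge of [5, 6, 8], which does enter the metric. From here on,

$$
s=\kappa_s,\qquad \gamma=-\tfrac23s,\qquad K=1+2is,\qquad x=1/r,\qquad 2N=\Psi=1-2mx+(d_1s^2+k_d)x^2 .
$$

We work in the rescaled frame of $x^2ds^2$, with $n=x\,dv$ and $\ell=Nn+dx/x$. The static solution, time-reversed so as to be regular on the future horizon, is

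$$
(e^+,e^-,e^z)=(\ell,n,\mu),\qquad A=A_0+isn,\qquad B=-\mu,\qquad E=0 .\tag{22}
$$

Indeed, $\mathcal F=\mu\bar\mu+is\,\ell n$ and $\mathcal B=-is\,n\mu$ give $X=\gamma\operatorname{diag}(0,3,0,0)$ and $f=\gamma\operatorname{diag}(1,0,-1,-1)$. The forms $H^+=0$, $H^0=\gamma(\ell n-2\mu\bar\mu)$ and $H^-=-\gamma n\mu$ solve (11). In the physical frame $\tau=\frac32\gamma^2x^4\operatorname{diag}(-1,-1,1,1)$, which produces the term $d_1s^2x^2$ in $\Psi$.

At first order, rotation is a stationary axisymmetric dipole perturbation. The background violates parity, so both parities must be kept.

Let $Y=\cos\vartheta$ and $y=-\sin\vartheta/\sqrt2$. Bold letters denote one-forms $\mathbf b=b_\ell\ell+b_nn$ with coefficients depending on $x$. The subscripts 1 and 2 denote real and imaginary parts. A dot denotes $\partial=x\,d/dx$, and we write $\Delta=\partial+1$ and $D_\pm=d\pm isn$. All derivatives follow from

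$$
dY=y(\mu+\bar\mu),\quad dy+A_0y=-Y\mu,\quad dF(x)=\dot F(\ell-Nn),\quad d\mathbf b=\Delta(Nb_\ell+b_n)\,\ell n .
$$

Lorentz transformations remove the terms $y\bar\mu$, $Y\mu$ and $Y\bar\mu$ from $\delta A$, $\delta B$ and $\delta E$, respectively. A rescaling makes the coefficient of $Y\mu$ in $\delta e^z$ imaginary. The general perturbation is then

$$
\begin{aligned}
&\delta A=Y\boldsymbol\alpha+\phi\,y\mu,\qquad \delta B=y\mathbf p,\qquad \delta E=y\mathbf q,\qquad \boldsymbol\alpha=\alpha\ell+\beta n,\\
&\delta e^\pm=Y\mathbf L^\pm+(l^\pm y\mu+\text{c.c.}),\qquad \delta e^z=y\mathbf M+i\theta Y\mu,\\
&\gamma^{-1}\delta f^\pm{}_be^b=Y\mathbf F^\pm+(\psi^\pm y\mu+\text{c.c.}),\qquad \gamma^{-1}\delta f^z{}_be^b=y\mathbf F+F_0Y\mu .
\end{aligned}\tag{23}
$$

Here $\mathbf L^\pm$, $\mathbf F^\pm$ and $\theta$ are real, and the other coefficients are complex. We abbreviate $\psi=\psi^+$, $M=M_\ell$, $P=\bar F_n$ and $L=L^+_\ell+L^-_n$.

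**Connection equation.** The definition of $H^{ab}$ gives

$$
\begin{aligned}
\gamma^{-1}\delta H^+&=Y\mathbf h\bar\mu+y(P\,\ell n+\psi\,\mu\bar\mu),\\
\gamma^{-1}\delta H^0&=Y(\Theta\,\ell n+2\operatorname{Re}F_0\,\mu\bar\mu)+(\mathbf S-\bar{\mathbf T})y\mu+(\bar{\mathbf S}+\mathbf T)y\bar\mu,\\
\gamma^{-1}\delta H^-&=Y\mathbf k\mu+y[(M-F_\ell)\ell n+w\,\mu\bar\mu],
\end{aligned}\tag{24}
$$

where

$$
\begin{aligned}
&\mathbf h=\mathbf F^++\bar F_0\ell\equiv h\ell+jn,\qquad \mathbf k=\mathbf F^--\mathbf L^-+(F_0-i\theta)n\equiv\chi\ell+\nu n,\qquad w=\bar l^--\bar\psi^-,\\
&\Theta=L+F^+_\ell+F^-_n,\qquad \mathbf S=(l^-+\psi^-)\ell-(l^++\psi)n,\qquad \mathbf T=\mathbf F-2\mathbf M .
\end{aligned}
$$

Note that $j$, $\chi$ and $\Theta$ are real. The three equations (11) become, in turn,

$$
2\mathbf q=D_-\psi-\mathbf h,\qquad P\,\ell n=D_-\mathbf h,\tag{25}
$$

$$
\Theta\,\ell n=-d(\bar{\mathbf S}+\mathbf T)=2(P-q_\ell)\ell n-d(\mathbf S-\bar{\mathbf T}),\qquad \mathbf h+d\operatorname{Re}F_0=i\operatorname{Im}\mathbf S-\operatorname{Re}\mathbf T,\tag{26}
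$$

$$
2\mathbf p=\bar{\mathbf S}+\mathbf T-\mathbf k-D_+w,\qquad D_+\mathbf k=(\alpha+M-F_\ell-\Theta)\ell n .\tag{27}
$$

The three even dipole diffeomorphisms shift $\operatorname{Re}\mathbf S$ and $\operatorname{Re}F_0$ algebraically, and we use them to set both to zero. By (26), $\operatorname{Im}(\mathbf T-\mathbf S)$ is closed, so a shift of $\varphi$ removes it. The Lorentz transformations that restore (23) leave $\delta H^0$ unchanged, because $H^+=E=0$ in the background. Eq. (26) then reduces to

$$
\mathbf T=-\bar{\mathbf h},\qquad \mathbf S=ih_2\ell,\qquad q_\ell=ish,\qquad \Theta=\Delta(Nh_1+j).\tag{28}
$$

**Relation between $f$ and the curvature.** The changes of the frame components of (10) are

$$
\begin{aligned}
\delta\mathcal E&=Y\mathbf q\bar\mu+y\,\epsilon\,\ell n,\\
\delta\mathcal B&=Y\mathbf b\mu+y(b_0\,\ell n-is\bar l^-\mu\bar\mu),\\
\delta\mathcal F&=Y(d\boldsymbol\alpha-isL\,\ell n+\phi\,\mu\bar\mu)+\mathbf c^+y\mu+\mathbf c^-y\bar\mu,
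\end{aligned}
$$

with

$$
\begin{aligned}
&\epsilon\,\ell n=D_-\mathbf q,\qquad \mathbf b=\mathbf p-\boldsymbol\alpha+is(\mathbf L^-+i\theta n),\qquad (b_0+isM)\ell n=D_+\mathbf p,\\
&\mathbf c^+=d\phi-\boldsymbol\alpha+2\mathbf q+\bar{\mathbf M}-is(l^-\ell-l^+n),\qquad \mathbf c^-=-\boldsymbol\alpha-\mathbf M-is(\bar l^-\ell-\bar l^+n).
\end{aligned}
$$

Inserting these in (2), the fourteen real dipole components of (5) are

$$
3\operatorname{Im}q_n=sj,\qquad 3\operatorname{Im}b_\ell=sF^-_\ell,\tag{29}
$$

$$
c^+_n=\epsilon+3i\gamma(P+\psi),\qquad \bar c^-_n=\epsilon+i\gamma(P-\psi),\tag{30}
$$

$$
c^-_\ell=b_0-is\bar l^--3i\gamma(\bar\psi^-+F_\ell),\qquad \bar c^+_\ell=b_0+is\bar l^-+i\gamma(\bar\psi^--F_\ell),\tag{31}
$$

$$
\begin{aligned}
&\phi_2+2\operatorname{Im}q_\ell=\gamma(F^-_n-2h_1),\qquad \phi_2+2\operatorname{Im}b_n=\gamma(h_1-2F^-_n),\\
&i\Delta(N\alpha_2+\beta_2)-isL+b_n-\bar q_\ell=i\gamma(3ih_2-h_1-F^-_n).
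\end{aligned}\tag{32}
$$

For $s\neq0$ they can be solved one after another. Eqs. (25), (28) and the first of (29) give $2\epsilon=-P-is\psi$ and

$$
h=\frac{\dot\psi}{K},\qquad j=-\frac3{2s}(N\dot\psi_2+s\psi_1),\qquad P=\Delta(Nh+j)+ish .\tag{33}
$$

By (28), $l^+=-\psi$ and $2M_n=\bar P+j$. Then (30) gives

$$
\begin{aligned}
&\beta=-\tfrac12j-\tfrac i6s(5\bar\psi+4\bar P),\\
&N(\dot\phi_1+\dot\psi_1)=\rho\equiv P_1-\tfrac43sP_2+\tfrac13s\psi_2,\\
&N(\dot\phi_2+\dot\psi_2)=P_2+\tfrac83sP_1+\tfrac43s\psi_1 .
\end{aligned}\tag{34}
$$

Next, (27) and (28) give $F_\ell=2M-\bar h$, $2\bar l^-=w-ih_2$, $2\bar\psi^-=-w-ih_2$ and $2b_0=M-\bar h-\alpha+is(h_1-w-2M)$. With $u=w-2M$, Eq. (31) becomes

$$
\begin{aligned}
&3M=3isu-\alpha+\bar h+3ish_1+2sh_2,\\
&\alpha_1=\tfrac32\dot\phi_1-su_2+h_1-sh_2,\qquad \alpha_2=\tfrac34\dot\phi_2-\tfrac12su_1+sh_1+\tfrac12h_2 .
\end{aligned}\tag{35}
$$

Eq. (32) gives $F^-_n=-h_1-3\phi_2/(2s)$, $b_n=-ish-\frac32i\phi_2$ and

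$$
\Delta(N\alpha_2+\beta_2)=s\Theta+2\phi_2 .\tag{36}
$$

This value of $b_n$ and the second of (29) are equivalent to

$$
K\nu=N\dot w-isw-j-2\beta,\qquad \chi=2L^-_\ell-\frac3{2s}(\dot w_2+2\alpha_2).\tag{37}
$$

The only equation left is the second of (27):

$$
\Delta(N\chi+\nu)-is\chi-\alpha+M-\bar h+\Theta=0 .\tag{38}
$$

The coefficient $L^+_n$ appears in none of these equations.

**Metric and Weyl vector.** We write the physical metric in Bondi form [14], with $U(x)$ complex and $V(x)$ real:

$$
ds^2=(\Psi+V\cos\vartheta)dv^2-2\,dv\,dr-r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)+2r\sin\vartheta\,dv\,(U_2\sin\vartheta\,d\varphi-U_1d\vartheta).\tag{39}
$$

It must agree with the metric of (23) up to a rescaling, a radial shift of $\varphi$, and a diffeomorphism with frame components $(\xi^+Y,\xi^-Y,\eta y)$, where $\xi^\pm$ and $\eta$ are real. One component of this condition fixes $L^+_n$ in terms of $V$. The others are

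$$
\begin{aligned}
&\xi^-=\tfrac12u_1+\dot\eta,\qquad \xi^+=-\psi_1-\tfrac12(P_1+j)-U_1-N\dot\eta,\qquad L^-_\ell=\dot\xi^--\xi^-,\\
&\Delta(\xi^+-N\xi^-)+2\eta=\Theta+\frac{3\phi_2}{2s},\qquad U_2=\tfrac12N(h_2-u_2)-\psi_2-\tfrac12P_2 .
\end{aligned}\tag{40}
$$

In the rescaled frame of (39), $e^-=n$ and $e^z=\mu-\bar Uyn$. The self-dual part of $\Omega$ is a constant multiple of

$$
(1+\bar\zeta Y)(e^+e^-+e^ze^{\bar z})-y\big[\dot{\bar\zeta}\,\ell\bar\mu+(N\dot{\bar\zeta}+2U_1)\,n\mu\big],
$$

and Maxwell's equations reduce to

$$
\Delta(N\dot\zeta+U)=\zeta .\tag{41}
$$

In units of $\gamma^2x^4$, Eq. (8) gives

$$
\tau^-{}_+=0,\qquad \tau^+{}_-=2jY,\qquad \tau^-{}_z=-\Big(\frac{3i}{2s}\bar b_0+\tfrac12\bar F_\ell+\psi^-\Big)y .\tag{42}
$$

Passing to the frame of (39) subtracts $3(l^--\xi^-)y$ from the last component. By (34) and (35), the result is $\frac3{2s}(2\dot\Pi+i\rho/N)y$, where $\Pi=s\eta+\frac14\phi_2$.

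In that frame $G^-{}_z=\frac12x^2y\,\Delta(\partial-2)U$, and the corresponding right-hand side of (7) is $-k_dx^4\dot\zeta y$. The radial-angular components of (7) are therefore

$$
\Delta(\partial-2)U=-2x^2\big[d_1s(2\dot\Pi+i\rho/N)+k_d\dot\zeta\big].\tag{43}
$$

As a check, for $d_1=0$ Eqs. (41) and (43) are solved by the KN values

$$
U=iax(1-\Psi),\qquad \zeta=2iax .\tag{44}
$$

### C. Slowly rotating solution

We first show that (33)–(38), (40), (41) and (43) form a first-order system with a regular singular point at $x=0$. Take as unknowns

$$
\mathbf z=\big(\psi,\dot\psi,P,\dot P,\ \phi_2,\ N\alpha_2+\beta_2,\ \xi^+-N\xi^-,\ \eta,\ U,\dot U,\zeta,\dot\zeta\big).
$$

Eq. (33) determines $\ddot\psi$, because the highest derivatives in $P_1$ and $P_2$ are the independent combinations $-N(2\dot h_1+\frac3{2s}\dot h_2)$ and $N\dot h_2$. Eqs. (34), (35) and (40) express $\dot\phi$, $\alpha$, $u$, $M$, $w$, $\dot\eta$ and $\xi^\pm$ algebraically in $\mathbf z$, without $\dot P$. Their dependence on $P$ includes

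$$
Nw=\Big(\frac53+\frac{44}9is\Big)P_1+\Big(\frac3{2s}+\frac83s+2i\Big)P_2+\dots,\qquad N\xi^-=\frac5{12}P_1+\frac3{8s}P_2+\dots
$$

Eqs. (36), (40), (41) and (43) then give every remaining component of $\dot{\mathbf z}$ except $\ddot P$. Multiplied by $K$, Eq. (38) takes the form

$$
\Big(\frac{29}6+\frac{73}9is\Big)\ddot P_1+\Big(\frac3{4s}-\frac83s+\frac52i\Big)\ddot P_2=\text{terms linear in }\mathbf z .\tag{45}
$$

As a real $2\times2$ system it has determinant $6+\frac{584}{27}s^2$, which never vanishes.

We now substitute

$$
U=ia(2mx^2-k_dx^3)+x^2\hat U,\qquad \zeta=2iax+\hat\zeta,
$$

and replace $U,\zeta$ by $\hat U,\hat\zeta$ in $\mathbf z$. The factor $x^2$ cancels in (43), and the system becomes

$$
\dot{\mathbf z}=\mathbb A(x)\mathbf z+ax^2\mathbf j(x),\tag{46}
$$

where $\mathbb A$ and $\mathbf j$ are polynomials in $x$ and $1/N$.

Insert $\mathbf z=\sum_{p\ge2}x^p\mathbf z_p(\ln x)$. At each order one must solve $(p+d/d\ln x-\mathbb A(0))\mathbf z_p=$ a known polynomial, which is always possible with a polynomial $\mathbf z_p$. The degree increases only at the finitely many $p$ that are eigenvalues of $\mathbb A(0)$.

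Every such formal logarithmic solution of a system $x\,d\mathbf z/dx=\mathbb A(x)\mathbf z$, with $\mathbb A$ analytic at $0$, converges near $0$ [15]. This applies to (46) after adjoining $x^2$ as an extra unknown. By linearity, the solution continues analytically to all $r>r_+$, where $r_+$ is the largest positive zero of $\Psi$ (or zero if there is none).

It remains to verify the other components of (7), for which we use Bondi's argument [14]:

1. The $rr$ component holds by (42), and the radial-angular components are (43).
2. The $vr$ component gives $d(rV)/dr$ in terms of known functions. We choose the integral with $V=O(r^{-4})$, up to logarithms. This changes only $L^+_n$, so it affects none of the previous equations.
3. The difference between the two sides of (7) is symmetric and conserved. Its conservation forces its angular trace to vanish, and its trace-free angular part has no dipole.
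4. Conservation then makes its $v\vartheta$ and $v\varphi$ coordinate components proportional to $r^{-2}$. They are $O(r^{-3})$ by construction, so they vanish. The same reasoning then applies to the $vv$ component.

Therefore, **for every $\kappa_s\neq0$ and arbitrary mass and dilation charges, the model has a stationary, axisymmetric and asymptotically flat solution on $r>r_+$ to first order in $a$, with angular momentum $ma$.**

The leading correction can be computed explicitly. At order $x^2$ we set $N=\frac12$, $\partial=2$, $U=2imax^2$ and

$$
\psi=\frac{2ma}{s}K(\sigma+is\sigma')x^2,
$$

with $\sigma$ and $\sigma'$ real. In units of $2max^2/s$, Eqs. (33)–(37) and (40) give

$$
\begin{aligned}
&\rho=C\equiv-\big(\tfrac{21}2+2s^2\big)\sigma-\big(\tfrac92-\tfrac{10}3s^2\big)\sigma',\qquad j=-\Pi/s=C'\equiv-\tfrac92\sigma-\big(\tfrac32-3s^2\big)\sigma',\\
&w_1=\big(\tfrac{511}9+20s^2\big)\sigma+\tfrac{11}3(7-4s^2)\sigma'+\tfrac{16}3s^2,\qquad w_2/s=\tfrac{2596}{27}\sigma+\tfrac19(350-536s^2)\sigma'-4,\\
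&\chi=-\tfrac{136}3\sigma-(17-32s^2)\sigma'+12 .
\end{aligned}
$$

The real and imaginary parts of $K$ times (38) become

$$
\begin{aligned}
(7227+3340s^2)\sigma+(3510-156s^2+624s^4)\sigma'&=-972-1440s^2,\\
(8770-2808s^2)\sigma+(3372-7440s^2)\sigma'&=-648+1008s^2 .
\end{aligned}\tag{47}
$$

The determinant is proportional to $29691+144825s^2+142408s^4-8112s^6$. It vanishes for exactly one positive value of $s^2$, where logarithms may already enter at this order. For every other value, (47) determines $C$ and $C'$ as rational functions of $\kappa_s^2$, and (43) yields

$$
\boxed{\;g_{v\varphi}=a\sin^2\vartheta\Big[\frac{2m}r-\frac{k_d}{r^2}-\frac{4d_1mC}{5r^3}+\dots\Big],\qquad g_{v\vartheta}=-\frac{8d_1m\,a\kappa_s\,C'}{5r^3}\sin\vartheta+\dots\;}\tag{48}
$$

The omitted terms are $O(r^{-4})$, up to logarithms. As $\kappa_s\to0$,

$$
\sigma\to\tfrac{516}{3299},\qquad \sigma'\to-\tfrac{1976}{3299},\qquad C\to\tfrac{3474}{3299},\qquad C'\to\tfrac{642}{3299}.
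$$

The component $g_{v\varphi}$ is the scalar product of the two Killing vectors. In the KN metric of [8] its $r^{-2}$ term contains $d_1\kappa_s^2+k_d$, whereas in (48) the spin charge is absent from that term.

The component $g_{v\vartheta}$ is a spin-orbit term, odd in both $a$ and $\kappa_s$, which breaks the equatorial reflection symmetry. It is not a coordinate effect, since by (7) and (42) it comes with a nonzero curvature component $G^+{}_-\propto j\cos\vartheta$.

### D. Obstructions to the Kerr-Newman form

Suppose that $a\kappa_s\neq0$ and that the metric and $\Omega$ are those of [8] at first order in $a$, so that (44) holds. Suppose also that the field equations are solved by some stationary correction of the torsion which decays, meaning that its coefficients in the frame (22) tend to zero at infinity together with their $\partial$-derivatives. Since the background is spherically symmetric, we may project this correction onto the dipole (23).

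The KN fields have $G^+{}_-=0$, and the same component of the Maxwell tensor vanishes. Eqs. (42) and (43) then require

$$
j=0,\qquad \dot\Pi=0,\qquad \rho=2asxN .\tag{49}
$$

Every solution of (46) is a sum of logarithmic Frobenius series, and decay leaves only exponents with positive real part. Hence the terms of order $x$ satisfy the equations with $N=\frac12$ and $U=0$.

For a term without logarithms, $j=0$ forces $h=c\,(4s^2-1+4is)\,x$ with $c$ real. It follows that

$$
\rho=-c\,\big(1+\tfrac{10}3s^2+\tfrac83s^4\big)x .
$$

Applied to the highest power of $\ln x$, this formula and (49) exclude logarithms in $\psi$ at this order, and they show that $c\neq0$. By (34)–(36) and $\dot\Pi=0$, the other variables have no logarithms at this order either. In particular, $L^-_\ell=(\partial-1)\xi^-=0$.

In units of $cx$, Eqs. (33)–(37) and (40) now give successively

$$
\begin{aligned}
&\psi=(1+4s^2)(2is-1),\qquad P=-1+is(3+4s^2),\qquad \Theta=4s^2-1,\\
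&\phi=-1-\tfrac83s^2-\tfrac{16}3s^4-is\big(4+\tfrac{32}3s^2\big),\qquad u=20+40s^2-10is(1+4s^2),\\
&\alpha=-\tfrac52+6s^2+32s^4-12is(1+2s^2),\qquad M=\tfrac12+12s^2+\tfrac{88}3s^4+is\big(\tfrac{65}3+52s^2\big),\\
&\chi=-14-24s^2,\qquad \operatorname{Re}(K\nu)=\tfrac{21}2+\tfrac{218}3s^2+112s^4 .
\end{aligned}
$$

The real part of $K$ times (38) then reads

$$
10+24s^2+\tfrac{64}3s^4=0,\tag{50}
$$

which has no real root. Thus **for no $\kappa_s\neq0$ can the metric and Weyl field of [8] be completed to a solution at first order in $a$ by a stationary decaying correction of the torsion.**

The singular dependence on $\kappa_s$ found in Sec. III C, where $\psi\propto a/\kappa_s$, is also unavoidable. Consider any stationary family of solutions that is smooth in $(a,\kappa_s)$, reduces to (22) at $a=0$, and has $X=0$ at $\kappa_s=0$. Then $f/\gamma$ is smooth, and (25)–(32) remain valid at $s=0$.

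There they give, in order, $\dot\psi_2=0$, then $h_2=P_2=\phi_2=0$, then $\alpha_2=M_2=0$, and finally $\dot w_2=0$. Up to a rigid rotation, the last equation of (40) becomes

$$
U_2=-\psi_2-\tfrac14w_2\Psi,
$$

with $\psi_2$ and $w_2$ constant. For $ma\neq0$ this is incompatible with $U_2=2max^2+\dots$. Consequently, the terms of order $a\kappa_s$ discarded in [8] cannot be cancelled by any stationary power series in $a$ and $\kappa_s$, even if the metric is allowed to change.

## IV. Conclusions

We have removed the decoupling limit from the model (1) in two ways. The connections (15) and (20) give exact KN solutions with dynamical torsion and nonmetricity for arbitrary rotation and torsion amplitude. For the gravitating spin charge, we have constructed an exterior solution which is linear in $a$ and exact in $\kappa_s$. Its metric (48) displays a spin-orbit modification of the geometry, of the kind anticipated in [8, 10]. We have also shown that the approximate KN configuration of [8] cannot be completed, and that rotation is singular in the limit of small spin charge.

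These results have definite limits. In the exact families the torsion does not contribute to the metric, and neither family reduces to (22) at $a=0$. The first is defined only outside the ergosurface, and the torsion of the second does not decay. For the gravitating solution we have not established regularity on the horizon, uniqueness, or an extension to second order in $a$. It should therefore be regarded as the exterior field of a slowly rotating source. Whether a regular black hole can carry both finite rotation and a gravitating spin charge remains open.
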